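\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\adjacent}{\textsf{adjacent}}
\newcommand{\degree}{\textsf{degree}}
\newcommand{\neighbor}{\textsf{neighborhood}}
\newcommand{\spath}{\textsf{spath}}
\newcommand{\dist}{\textsf{distance}}

\title{Optimal Distance Labels for Chordal and AT-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interval graphs are the graphs that are both chordal and free of asteroidal triples (AT-free). We determine how much space exact distances require when either condition is dropped. The vertices of any $n$-vertex {\it chordal graph} can be given labels of $n/4+o(n)$ bits such that the distance between two vertices is determined by their two labels. This is optimal, and closes the factor-two gap left by He and Wu [CPM 2024]. The same optimal bound holds for {\it AT-free graphs}, with constant decoding time. Hence AT-free graphs, and in particular cocomparability graphs, have a succinct representation of $n^2/4+o(n^2)$ bits that answers exact distance queries in constant time. More generally, the optimal label length for graphs of {\it asteroidal number} at most $a$ is $(1-1/a)n/2+o(n)$. In all these classes, distances cost asymptotically no more than adjacency. We show that this fails for triangle-free graphs.
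\end{abstract}

\section{Introduction}

A graph is {\it chordal} if it has no induced cycle of length four or more. Three pairwise nonadjacent vertices form an {\it asteroidal triple} if every two of them are joined by a path that avoids the closed neighborhood of the third, and a graph with no such triple is {\it AT-free}. Lekkerkerker and Boland~\cite{LB} proved that the interval graphs are exactly the graphs with both properties. The two parent classes are much larger than their intersection. Chordal graphs include all split graphs, and AT-free graphs include all cocomparability graphs, among them the permutation and trapezoid graphs.

Acan, Chakraborty, Jo and Satti~\cite{ACJS} stored an interval graph in $n\log n+O(n)$ bits,\footnote{Logarithms are binary.} which is optimal in the leading term, and answered degree, adjacency, neighborhood and shortest path queries in optimal time. So for interval graphs, access to the metric takes asymptotically no more space than the graph itself. We ask whether this remains true for the two parent classes, each of which needs about $n^2/4$ bits.

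We study the question in its distributed form. A {\it distance labeling scheme} for a class assigns a bit string to each vertex of each graph in the class, so that a fixed decoder can compute the distance between two vertices from their labels alone. Its {\it length} is the maximum label length over $n$-vertex graphs. A scheme of length $n/4+o(n)$ for either class is in particular a succinct representation, in which the bits are spread evenly over the vertices and a query consults only its own two vertices. Running times refer to a word RAM with words of $\Theta(\log n)$ bits.

\subsection{Related Work}

{\bf Succinct data structures.} Constant-time distance queries in succinct space are known for interval graphs~\cite{HMNWW} and permutation graphs~\cite{TWZ}. Munro and Wu~\cite{MW} represented chordal graphs in $n^2/4+o(n^2)$ bits. Their structure gives distances up to an additive error of one in constant time and exact distances in nearly linear time, and they related exact distance queries to set intersection queries. Munro and Nicholson~\cite{MN} stored a poset in $n^2/4+o(n^2)$ bits, which gives adjacency queries in cocomparability graphs. For constant-time exact distances in cocomparability or AT-free graphs, we know of no bound below the $\frac{\log 3}{2}n^2+o(n^2)$ bits that suffice for all graphs~\cite{FNV,AGHP}.

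\medskip\noindent
{\bf Labeling schemes.} Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} began the systematic study of distance labels. Alstrup, Gavoille, Halvorsen and Petersen~\cite{AGHP} gave labels of $\frac{\log 3}{2}n+o(n)\approx 0.792n$ bits for all graphs. Interval graphs have labels of $O(\log n)$ bits~\cite{GP}, and He and Wu~\cite{HW} found the optimal leading term $3\log n$. In the same paper they gave labels of $n/2+O(\log^2 n)$ bits for chordal graphs, against a lower bound of $n/4-o(n)$. Short labels with small additive error are known for both chordal and AT-free graphs~\cite{GKKPP}.

Adjacency is better understood. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} showed that every hereditary class with $2^{cn^2+o(n^2)}$ graphs on $n$ vertices has adjacency labels of $cn+o(n)$ bits; see also~\cite{DGJ} for reachability. Our use of a regular partition to spread bits among vertices follows~\cite{BEGS}. For distances, however, counting the graphs in the class is not enough, because one edge can affect many distances and so may have to be recorded in many labels.

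\subsection{Our Results and Paper Organization}

\begin{table}[b]
\centering
\caption{Length of exact distance labels, omitting $o(n)$ terms. The previous bounds are the best known to us.}
\label{table:results}
\begin{tabular}{|c|c|c|c|c|}
\hline
Graph class & Lower bound & Previous upper bound & New upper bound & Ref.\\ \hline
chordal & $n/4$ & $n/2$~\cite{HW} & $n/4$ & Thm.~\ref{thm:chordal}\\
AT-free, cocomparability & $n/4$ & $\frac{\log 3}{2}n$~\cite{AGHP} & $n/4$ & Thm.~\ref{thm:at}\\
asteroidal number $\le a$ & $(1-\frac1a)\frac n2$ & $\frac{\log 3}{2}n$~\cite{AGHP} & $(1-\frac1a)\frac n2$ & Thm.~\ref{thm:asteroidal}\\
\hline
\end{tabular}
\end{table}

Table~\ref{table:results} lists our bounds. Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:lower} proves the lower bounds. It also shows that triangle-free graphs need distance labels of $0.271n$ bits, although $n/4+o(n)$ bits suffice for adjacency. Thus the theorem of~\cite{BEGS} does not extend to distances, and our upper bounds must use the structure of each class.

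Section~\ref{sec:chordal} treats chordal graphs. Interval graph labels reduce the problem to deciding intersections in one set system, in which each vertex is either a set or an element. Some sets are then stored whole, and the remaining answers are stored as single bits shared between their two endpoints. We show that a suitable choice of the stored sets always keeps the labels at $n/4+o(n)$ bits. Decoding takes $O(n)$ time.

Section~\ref{sec:at} treats AT-free graphs. There we show that three groups of vertices with mutually unpredictable distances would contain an asteroidal triple. Decoding takes constant time, which gives a succinct data structure with constant-time exact distance queries. Section~\ref{sec:related} extends the argument to every asteroidal number, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, undirected and unweighted. We write $d(x,y)$ for distance, $d(A,B)$ for the least distance between two vertex sets, $N[v]$ for the closed neighborhood of $v$, and $z^+=\max(z,0)$. In upper bounds we assume that the graph is connected, since a component identifier costs $O(\log n)$ bits. We also assume that $n$ is large.

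\medskip\noindent
{\bf Known structures.} We use the following results without change.

\begin{lemma}[\cite{RRR}]\label{lem:list}
Let $0<\beta\le 1/2$. A subset of $\{1,\dots,n\}$ with at most $\beta n$ elements, each carrying one of $q$ possible values, can be stored in $O(\beta n\log(q/\beta)+n\log\log n/\log n)$ bits, so that lookups take constant time and listing takes constant time per element.
\end{lemma}

\begin{lemma}\label{lem:known}
The following labels exist for $n$-vertex graphs.
\begin{enumerate}
\item Distance labels of $O(\log n)$ bits for interval graphs~\cite{GP}.
\item Distance labels of $O(n)$ bits for all graphs~\cite{AGHP}.
\item For each fixed $D\ge2$, labels of $O((n/D)\log^2 D)$ bits for all graphs that determine the distance whenever it is at least $D$~\cite{ADKP}.
\end{enumerate}
The first two are computed in polynomial time and decoded in constant time.
\end{lemma}

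\noindent
{\bf Sharing a table.} Our schemes partition the vertices into {\it classes}. For some pairs of classes $X,Y$ we store a table with one entry for each pair in $X\times Y$. Each entry goes into the label of one of its two vertices. The next lemma is a form of the cyclic splitting that is standard for adjacency labels~\cite{AKTZ}.

\begin{lemma}\label{lem:share}
For any $\theta\in[0,1]$, a table on $X\times Y$ with fixed-length entries of $O(1)$ bits can be split so that each $x\in X$ holds at most $\theta|Y|+1$ entries and each $y\in Y$ holds at most $(1-\theta)|X|+1$. With $O(\log n)$ further bits per vertex, the entry for $(x,y)$ is found in constant time from the two labels.
\end{lemma}

\begin{proof}
Number both classes from zero. Give entry $(i,j)$ to $x_i$ if the fractional part of $i/|X|+j/|Y|$ is below $\theta$, and to $y_j$ otherwise. Each vertex receives a cyclic interval of entries of the stated size. It records its own number and the start, length and address of that interval.
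\end{proof}

The fractions $\theta$ can be chosen by a version of Hakimi's orientation theorem~\cite{Hakimi}. Suppose each class $X$ must hold $b_X$ bits of its own, and each pair of distinct classes must share $e_{XY}$ bits. For an integer $\lambda$ and a set $\mathcal S$ of classes, put
\[
\Phi(\mathcal S)=\sum_{X\in\mathcal S}(b_X-\lambda|X|)+\sum_{\{X,Y\}\subseteq\mathcal S}e_{XY}.
\]

\begin{lemma}\label{lem:balance}
The shared bits can be divided so that the total numbers $L_X$ of bits held by the classes satisfy $\sum_X(L_X-\lambda|X|)^+\le\max_{\mathcal S}\Phi(\mathcal S)$. The division is found in time polynomial in the numbers of classes and bits.
\end{lemma}

\begin{proof}
Draw an arc $X\to Y$ if $X$ holds a bit that it shares with $Y$. As long as a directed path leads from a class with $L_X>\lambda|X|$ to a class with $L_Y<\lambda|Y|$, move one bit along each of its arcs. This lowers the left side by one. When no such path remains, let $\mathcal S$ consist of the classes reachable from those with $L_X>\lambda|X|$. All classes of $\mathcal S$ have $L_X\ge\lambda|X|$, and none holds a bit shared with a class outside $\mathcal S$. So the left side equals $\Phi(\mathcal S)$.
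\end{proof}

\noindent
{\bf Regular partitions.} Sections~\ref{sec:at} and~\ref{sec:related} use the multicolor form of Szemer\'edi's regularity lemma together with the embedding lemma; see~\cite{KS}. We state the combination we need.

\begin{lemma}\label{lem:regular}
For all $\eps>0$ and integers $p,q,h$ there is $K$ such that the following holds for large $n$. Suppose an $n$-element set is partitioned into at most $p$ parts and its pairs are colored with $q$ colors. Then there are a refinement into at most $K$ classes and a family of {\em regular} pairs of distinct classes with these properties.
\begin{enumerate}
\item All but $\eps n^2$ ordered pairs of points lie in regular pairs.
\item Call a color {\em typical} for a regular pair if its density there is at least $\eps/q$. Prescribe a class for each of at most $h$ points. For some pairs of these points whose classes form a regular pair, prescribe a typical color. Then there are points that meet all the prescriptions.
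\end{enumerate}
\end{lemma}

Here the usual exceptional set is split along the given parts, and its pieces belong to no regular pair. For a regular pair $X,Y$ with integer colors, $\lo(X,Y)$ and $\hi(X,Y)$ denote its least and greatest typical colors, and $w(X,Y)=\hi(X,Y)-\lo(X,Y)$ is its {\it width}. At most $\eps n^2$ ordered pairs of points lie in a regular pair and have a color that is not typical for it.

\section{Counting lower bounds}\label{sec:lower}

An {\it asteroidal set} is an independent set $A$ such that, for every $z\in A$, the set $A\setminus\{z\}$ lies in one component of $G-N[z]$. The {\it asteroidal number} is the largest size of such a set. A graph is AT-free exactly when its asteroidal number is at most two. The first two parts below are the standard counting bounds.

\begin{theorem}\label{thm:lower}
Distance labels must have length at least
\begin{enumerate}
\item $n/4-O(1)$ for chordal graphs and for cocomparability graphs;
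\item $(1-1/a)n/2-O(1)$ for graphs of asteroidal number at most $a$, for fixed $a\ge2$;
\item $(3-2\sqrt2)(\log 3)\,n-O(1)$ for triangle-free graphs. This constant exceeds $0.271$.
\end{enumerate}
\end{theorem}

\begin{proof}
If labels have at most $\ell$ bits, then the labels of $s$ given vertices take at most $2^{s(\ell+1)}$ values.

Split the vertices into two nearly equal parts and choose the edges between them freely. If one part is a clique and the other is independent, the graph is chordal. If both are cliques, it is a cocomparability graph. There are $2^{\lfloor n^2/4\rfloor}$ choices, and the $n$ labels determine the choice. This proves (1). For (2), use $a$ nearly equal cliques. An asteroidal set has at most one vertex in each.

For (3), take vertices $x_1,\dots,x_s$, $x'_1,\dots,x'_s$ and $y_1,\dots,y_t$, where $2s+t=n$, and the edges $x_ix'_i$. For each $(i,j)$, join $y_j$ to $x_i$, to $x'_i$, or to neither. The graph has no triangle, and the three choices give $d(x_i,y_j)=1$, $d(x_i,y_j)=2$ and $d(x_i,y_j)\ge3$ respectively. So the labels of the $x_i$ and $y_j$ alone distinguish $3^{st}$ graphs, and $\ell+1\ge st\log 3/(s+t)$. Take $s=\lfloor(1-1/\sqrt2)n\rfloor$.
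\end{proof}

There are $2^{n^2/4+o(n^2)}$ triangle-free graphs, so they have adjacency labels of $n/4+o(n)$ bits~\cite{BEGS}. Part (3) therefore separates distance labels from adjacency labels by a linear amount. The count in part (1) also shows that a centralized representation of either class needs $n^2/4-O(n\log n)$ bits, even for unlabeled graphs.

\section{Optimal labels for chordal graphs}\label{sec:chordal}

A {\it set system of order $n$} consists of disjoint index sets $W$ and $I$ with $|W|+|I|=n$, and a subset $A_x\subseteq W$ for each $x\in I$. We put $A_v=\{v\}$ for $v\in W$. An {\it intersection query} asks, for $x,y\in W\cup I$, whether $A_x\cap A_y=\emptyset$. It thus covers membership as well as the intersection of two sets.

\subsection{From Distances to Intersections}

The link between chordal distances and set intersection goes back to Munro and Wu~\cite{MW}. We need a version in which the system has order exactly $n$.

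\begin{lemma}\label{lem:reduce}
Given a connected chordal graph $G=(V,E)$, one can compute in polynomial time a set system with $W\cup I=V$ and labels of $O(n^{2/3}\log n)$ bits with the following property. The distance $d(x,y)$ can be computed in $O(n)$ time from the labels of $x$ and $y$ and the answer to the intersection query for $x,y$.
\end{lemma}

\begin{proof}
Take a rooted clique tree of $G$~\cite{Gavril}. Its nodes are the maximal cliques, the nodes containing a vertex $v$ form a subtree $T_v$, and two vertices are adjacent exactly when their subtrees meet. The {\it top} of $v$ is the node of $T_v$ nearest the root.

Let $m=\lceil n^{2/3}\rceil$. The {\it spine} consists of the root and every node whose descendants, itself included, contain the tops of more than $m$ vertices. It is a subtree with $O(n^{1/3})$ leaves. So it has $O(n^{2/3})$ maximal paths, and any two of its nodes lie on one of them. Let $W$ be the set of vertices whose top is in the spine, and let $I=V\setminus W$.

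\smallskip\noindent{\it The sets.}
For $x\in I$, the subtree $T_x$ lies in one branch hanging from a spine node $\tau(x)$. That branch contains at most $m$ tops, so the components of $G[I]$ have at most $m$ vertices. The clique $\tau(x)$ is a subset of $W$, and it contains the first vertex of $W$ on any path from $x$. Let $h(x)=d(x,\tau(x))$, and let $A_x$ be the set of vertices of $\tau(x)$ at that distance from $x$. The other vertices of $\tau(x)$ are one step farther from $x$ and adjacent to all of $A_x$. Hence
\[
d(x,v)=h(x)+d(A_x,v)\qquad\text{for all }v\in W.
\]
For $x\in W$ the same formula holds with $h(x)=0$ and $A_x=\{x\}$, and we let $\tau(x)$ be the top of $x$. A shortest path either avoids $W$ or meets it, so
\begin{equation}\label{eq:dist}
d(x,y)=\min\bigl\{d_{G[I]}(x,y),\ h(x)+h(y)+d(A_x,A_y)\bigr\},
\end{equation}
where the first term is infinite unless $x$ and $y$ lie in one component of $G[I]$. We store $h(x)$, and we obtain the first term from labels of $O(m)$ bits by Lemma~\ref{lem:known}(2). If $A_x$ and $A_y$ meet, then $d(A_x,A_y)=0$. It remains to find $d(A_x,A_y)$ when they are disjoint.

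\smallskip\noindent{\it Disjoint sets.}
For a maximal path $\Pi$ of the spine, the nonempty sets $T_v\cap\Pi$ are intervals. They define an interval graph $G_\Pi$, which is a subgraph of $G$. For each $\Pi$ through $\tau(x)$, the vertex $x$ stores the $G_\Pi$-labels of two members of $A_x$: one whose interval reaches farthest left, and one whose interval reaches farthest right. By Lemma~\ref{lem:known}(1) this takes $O(n^{2/3}\log n)$ bits in total. The decoder returns the least $G_\Pi$-distance between a member stored by $x$ and a member stored by $y$, over all $\Pi$ through both $\tau(x)$ and $\tau(y)$. This is at least $d(A_x,A_y)$.

For the reverse inequality, let $v_0,\dots,v_\ell$ be a shortest path from $A_x$ to $A_y$, so $\ell\ge1$. Choose $\Pi$ through $\tau(x)$ and $\tau(y)$, with $\tau(x)$ weakly to the left. Let $u\in A_x$ be the stored member reaching farthest right, to the node $p$. Let $u'\in A_y$ be the stored member reaching farthest left, to the node $p'$. If their intervals meet, their $G_\Pi$-distance is at most $1\le\ell$. Otherwise $p$ is strictly left of $p'$. Every tree edge between $p$ and $p'$ separates $\tau(x)$ from $\tau(y)$, so it lies in some $T_{v_i}$. The choice of $u$ and $u'$ excludes $i=0$ and $i=\ell$. Thus the intervals of $v_1,\dots,v_{\ell-1}$ cover all edges from $p$ to $p'$, and $u,u'$ are at distance at most $\ell$ in $G_\Pi$.
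\end{proof}

\subsection{Classes and Supports}

We now label an arbitrary set system of order $n$. If $I$ or $W$ is empty the task is trivial, so assume neither is. Put
\[
t=\bigl\lfloor\sqrt{(\log n)/2}\bigr\rfloor,\qquad \gamma=(4/t)^{1/6}=\Theta(\log^{-1/12}n).
\]
The next lemma places most of each set inside a {\it support} with a short description. For most pairs of sets, either the two are known to intersect or their supports are nearly disjoint.

\begin{lemma}\label{lem:support}
In expected polynomial time one can partition $I$ into {\em row classes} of size at most $\gamma n$ and $W$ into {\em column classes}, with $O(\sqrt n)$ classes in all. One can also give each row class $X$ a support $Q_X$, which is a union of column classes, and declare some pairs of row classes {\em apart}, so that:
\begin{enumerate}
\item[(a)] if $X,Y$ are not apart, then $A_x\cap A_y\ne\emptyset$ for all $x\in X$ and $y\in Y$;
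\item[(b)] at most $\gamma n$ indices $x\in I$ have $|A_x\setminus Q_X|>\gamma n$, where $X$ is the class of $x$;
\item[(c)] the sum of $|X||Y|$ over apart pairs with $|Q_X\cap Q_Y|>\gamma^2n$ is at most $\gamma^2n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ consist of $t^2$ uniform samples from $W$, and let $y_1,\dots,y_t$ be uniform samples from $I$, all independent. Call $x,y\in I$ apart if $A_x\cap A_y\cap R=\emptyset$. Define
\[
U_x=W\setminus\bigcup_{j:\ y_j\text{ apart from }x}A_{y_j},\qquad
\Psi=\sum_{(x,y)\text{ apart}}\bigl(|A_x\setminus U_x|+|A_y\cap U_x|\bigr).
\]
We use the inequality $p(1-p)^s\le1/s$ twice.

For fixed $x$ and $y$, the expectation of $|A_x\cap A_y|\cdot\mathbf 1[x,y\text{ apart}]$ is at most $n/t^2$. Summing over the $t$ samples gives $\mathbb E|A_x\setminus U_x|\le n/t$. So the first terms of $\Psi$ have expected sum at most $n^3/t$.

Next fix $R$, $x$ and $v\in W$. Let $p$ be the fraction of $y\in I$ that are apart from $x$ and have $v\in A_y$. Then $v\in U_x$ with probability $(1-p)^t$, so the expected contribution of $(x,v)$ to the second terms is $|I|p(1-p)^t\le n/t$. Hence $\mathbb E\Psi\le2n^3/t$. We resample until $\Psi\le4n^3/t=\gamma^6n^3$.

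Group the indices $x\in I$ by $A_x\cap R$, and cut the groups into row classes of size at most $\gamma n$. Group the elements of $W$ by their membership in $A_{y_1},\dots,A_{y_t}$ to get the column classes. Since $2^{t^2}\le\sqrt n$, there are $O(\sqrt n)$ classes. Being apart depends only on the row classes, which gives (a). The set $U_x$ depends only on the class of $x$ and is a union of column classes.

Let $Q_X$ be the union of the column classes $C$ with $\sum_{x\in X}|A_x\cap C|\ge\gamma^2|X||C|$. The sizes $|A_x\setminus Q_X|$ then sum to at most $\gamma^2n^2$, which gives (b).

Finally, let $X,Y$ be apart and let $C\subseteq Q_X\cap Q_Y$ be a column class. For $x\in X$, the class $C$ is either disjoint from $U_x$ or contained in it. In the first case the terms $|A_x\setminus U_x|$ for $(x,y)\in X\times Y$ receive at least $\gamma^2|X||Y||C|$ from $C$. In the second case the terms $|A_y\cap U_x|$ do. Therefore
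\[
\sum_{X,Y\text{ apart}}|X||Y||Q_X\cap Q_Y|\le\Psi/\gamma^2\le\gamma^4n^3,
\]
which gives (c).
\end{proof}

\subsection{Distributing the Bits}

Storing $A_x$ whole costs about $|Q_X|$ bits, and it settles the queries between $x$ and all elements and all other stored sets. Any other query can be settled by one shared bit. Neither method suffices alone, so we choose between them by the size of the support.

Put $n'=(1+3\gamma^2)n$, $k=(|W|+3\gamma^2n)/n'$ and $q_X=|Q_X|/n'$. Note that $|I|=(1-k)n'$. There are three regimes:
\begin{enumerate}
\item[(i)] if $k\le7/16$, a row class is {\it small} when $q_X\le1/4$;
\item[(ii)] if $7/16<k\le1/2$, a row class is {\it small} when $q_X\le3/16$;
\item[(iii)] if $k>1/2$, no row class is small.
\end{enumerate}
The other row classes are {\it large}. The members of small classes will store their sets. A pair of classes is {\it open} if it consists of two distinct row classes that are apart and not both small, or of a large row class $X$ and a column class inside $Q_X$.

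We apply Lemma~\ref{lem:balance} with $\lambda=\lceil n'/4\rceil$. We set $b_X=|X||Q_X|$ for small $X$ and $e_{XY}=|X||Y|$ for open pairs, and all other values are zero. To bound $\Phi$ we need an elementary inequality. In it, index $0$ stands for a small class and the other indices for large classes.

\begin{lemma}\label{lem:numeric}
Let $a_0,\dots,a_r$ and $q_0,\dots,q_r$ be nonnegative, with $\sigma=\sum_ja_j\le1-k$, and put
\[
F=\sum_{j<l}a_ja_l+a_0q_0+\sum_{j\ge1}q_j\bigl(a_j-\tfrac14\bigr)^+-\frac\sigma4 .
\]
Then $F\le0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k\le\frac7{16}$, $\sum_jq_j\le k$, and $q_0\le\frac14<q_j$ for all $j\ge1$;
\item[(ii)] $\frac7{16}<k\le\frac12$, $\sum_jq_j\le k$, and $q_0\le\frac3{16}<q_j$ for all $j\ge1$;
\item[(iii)] $k>\frac12$, $a_0=0$, and $q_j\le k$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (iii) we have $\sigma<1/2$, so at most one $a_j$ exceeds $1/4$. If none does, then $F\le\sigma^2/2-\sigma/4\le0$. If $a_j>1/4$, then $q_j\le1-\sigma$ gives
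\[
F\le\tfrac12(\sigma^2-a_j^2)+(1-\sigma)a_j-\tfrac14 .
\]
The right side increases with $a_j$ on $[0,\sigma]$, so it is at most $\sigma(1-\sigma)-1/4\le0$.

In case (i) we have $r\le1$, and in case (ii) we have $r\le2$. If $r=0$, then $F=a_0(q_0-1/4)\le0$.

\smallskip\noindent{\it Suppose $r=1$.} In both cases
\begin{equation}\label{eq:one}
q_0\le\tfrac3{16},\qquad \sigma+q_0\le\tfrac34,\qquad \sigma+q_0+q_1\le1,
\end{equation}
and we use nothing else. First let $a_1\le1/4$ and put $u=a_1+q_0-1/4$, so that $F=a_0u-a_1/4$. We may assume $u>0$. By~\eqref{eq:one}, $a_0\le1/2-u$ and $a_1\ge u+1/16$. Hence $F\le-(u-1/8)^2\le0$.

Now let $a_1>1/4$, and put $\alpha=a_1-1/4$ and $\beta=(q_1-1/4)^+$. Then
\[
F=a_0(\alpha+q_0)+\bigl(q_1-\tfrac14\bigr)\alpha-\tfrac1{16}\le(a_0+\beta)(\alpha+q_0)-\tfrac1{16}.
\]
The two factors sum to $\sigma+q_0+\beta-1/4$, which is at most $1/2$ by~\eqref{eq:one}. So $F\le0$.

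\smallskip\noindent{\it Suppose $r=2$.} We are in case (ii), and we may assume $a_1\ge a_2$. Then $a_0+2a_2\le9/16$, $q_0\le1/8$ and $q_2\le5/16$. We claim that
\begin{equation}\label{eq:merge}
a_0(a_2+q_0)+q_2\bigl(a_2-\tfrac14\bigr)^+\le\tfrac3{16}(a_0+a_2).
\end{equation}
If $a_2>1/4$, then $a_0\le1/16$ and $a_2\le9/32$. The left side is then at most $18/512$, and the right side is at least $24/512$.

If $a_2\le1/4$, the left side minus the right side is at most $(a_0-\frac3{16})(a_2-\frac1{16})-\frac3{256}$. When both factors are negative, their product is at most $3/256$. When both are positive, the first plus twice the second is at most $1/4$, so their product is at most $1/128$. Otherwise the product is nonpositive. This proves~\eqref{eq:merge}.

By~\eqref{eq:merge}, $F$ does not decrease when we delete index $2$ and replace $(a_0,q_0)$ by $(a_0+a_2,3/16)$. The new values satisfy~\eqref{eq:one}, because $\sigma\le9/16$ and $3/16<q_2$. The case $r=1$ now applies.
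\end{proof}

\begin{lemma}\label{lem:hall}
Every set $\mathcal S$ of classes satisfies $\Phi(\mathcal S)\le5\gamma^2n'^2$.
\end{lemma}

\begin{proof}
Call two row classes {\it linked} if they form an open pair and their supports share at most $\gamma^2n$ elements. By Lemma~\ref{lem:support}(c), the open pairs of row classes that are not linked contribute at most $\gamma^2n^2$ to $\Phi(\mathcal S)$.

Let $W'$ be the union of the column classes in $\mathcal S$. Give each row class $X\in\mathcal S$ the weight $a_X=|X|/n'$, and let $\sigma\le1-k$ be the total weight. Then $\Phi(\mathcal S)/n'^2\le\gamma^2+f(a)$, where
\[
f(a)=\sum_{\{X,Y\}\text{ linked}}a_Xa_Y+\sum_{X\text{ small}}a_Xq_X-\frac\sigma4+\frac1{n'}\sum_{v\in W'}\Bigl(D_v-\frac14\Bigr),
\qquad D_v=\sum_{\substack{X\text{ large}\\ v\in Q_X}}a_X .
\]

We symmetrize as in the proof of Motzkin and Straus~\cite{MS}. If two classes of positive weight are not linked, then $f$ is affine as weight moves from one to the other. So all their weight can be moved to one of them without decreasing $f$ or changing $\sigma$. Repeating this, we may assume that the classes of positive weight are pairwise linked.

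At most one of these classes is small. Give it index $0$, setting $a_0=q_0=0$ if there is none, and number the large ones $1,\dots,r$. Any three or fewer of their supports have total size at most $|W|+3\gamma^2n=kn'$. This rules out two large classes in regime (i) and three in regime (ii). So in those regimes there are at most three classes, and $\sum_jq_j\le k$. In every regime the hypotheses of Lemma~\ref{lem:numeric} hold.

It remains to account for overlapping supports. Fix $v$ with $D_v>1/4$, and let $J$ index the large classes whose supports contain $v$. With $\mu=\max_{j\in J}a_j$, we have
\[
D_v-\tfrac14\le\bigl(\mu-\tfrac14\bigr)^++4D_v(D_v-\mu)\le\sum_{j\in J}\bigl(a_j-\tfrac14\bigr)^++4\sum_{\substack{j,l\in J\\ j\ne l}}a_ja_l,
\]
where the last sum is over ordered pairs. Sum over $v$ and divide by $n'$. Any two supports share at most $\gamma^2n$ elements, so $f(a)\le F+4\gamma^2\le4\gamma^2$.
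\end{proof}

\subsection{Labels and Queries}

Divide the bits of the open pairs by Lemma~\ref{lem:balance}. Call an index {\it bad} if its class has $L_X>(\lambda+\gamma n)|X|$, or if it is one of the exceptions in Lemma~\ref{lem:support}(b). By Lemma~\ref{lem:hall}, there are $O(\gamma n)$ bad indices.

Number the bad indices. Every label has one bit for each of them, giving the answer to that query. A bad index stores its own number and nothing more. Number the elements of $W$ class by class. An index $x$ that is not bad, in class $X$, also stores the following.
\begin{enumerate}
\item Its class, its position in the class, and a directory. For every class, the directory gives its size, its type (small, large or column), and whether it is apart from $X$ or contained in $Q_X$. This takes $O(\sqrt n\log n)$ bits.
\item If $x\in I$, the set $A_x\setminus Q_X$, stored by Lemma~\ref{lem:list}, and the answers for all members of $X$. This takes $O(\gamma n\log(1/\gamma))$ bits.
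\item If $X$ is small, the set $A_x\cap Q_X$ as a string of $|Q_X|$ bits.
\item For each open pair containing $X$, its share of the table of answers. We use Lemma~\ref{lem:share}, with $\theta$ equal to the fraction of that table given to $X$.
\end{enumerate}
Items 3 and 4 together take at most $L_X/|X|+O(\sqrt n\log n)$ bits. So every label has at most $n/4+O(\gamma n\log(1/\gamma))$ bits.

A query with a bad index is answered by the bits reserved for it. Two elements of $W$ intersect only if they are equal. The other queries are handled as follows.

\medskip\noindent
{\bf A set $x\in X$ and an element $v$.} If $v\notin Q_X$, use item 2. If $v\in Q_X$ and $X$ is small, use item 3. Otherwise the two classes form an open pair, and item 4 has the answer.

\medskip\noindent
{\bf Two sets $x\in X$ and $y\in Y$.} If $X=Y$, use item 2. If $X$ and $Y$ are not apart, the sets intersect. If both classes are small, recover $A_x$ and $A_y$ from items 1--3 and compare them in $O(n)$ time. Otherwise the pair is open, and item 4 has the answer.

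\medskip
Combining these labels with Lemma~\ref{lem:reduce} and Theorem~\ref{thm:lower} proves our first main result.

\begin{theorem}\label{thm:chordal}
Chordal graphs with $n$ vertices have distance labels of $n/4+O(n/\log^{1/13}n)$ bits. The labels can be computed in expected polynomial time and decoded in $O(n)$ time. The constant $1/4$ is optimal.
\end{theorem}

\section{Succinct representation of AT-free graphs}\label{sec:at}

Let $G$ be a connected AT-free graph and fix a small $\eps>0$. Constants in $O(\cdot)$ do not depend on $\eps$, while terms $o(n)$ may.

\subsection{Levels and Widths}

By the dominating pair theorem of Corneil, Olariu and Stewart~\cite{COS}, $G$ has a shortest path $p_0,p_1,\dots$ whose closed neighborhoods cover all vertices. Give each vertex $x$ a {\it level} $\varphi(x)$ with $x\in N[p_{\varphi(x)}]$. As in the approximate labels of~\cite{GKKPP}, levels determine distances up to a constant: the {\it offset}
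\[
c(x,y)=d(x,y)-|\varphi(x)-\varphi(y)|
\]
lies in $\{-2,\dots,2\}$. Our task is to store the offsets.

Sort the vertices by level. {\it Mark} every level that contains a vertex whose rank is a multiple of $\lceil\eps n\rceil$. A {\it gap} is a maximal run of unmarked levels, and it contains at most $\eps n$ vertices. Let each level within distance $4$ of a marked level be a part by itself, and let the remaining levels of each gap form one part. This gives $O(1/\eps)$ parts, with the following property.
\begin{quote}
$(*)$ If two parts do not lie in one gap, then either each is a single level, or $\varphi(x)-\varphi(y)$ has constant sign and absolute value at least $5$ as $x$ and $y$ range over them.
\end{quote}

Apply Lemma~\ref{lem:regular} to this partition, with the offsets as colors and $h=9$. A pair of classes is {\it good} if it is regular and does not lie in one gap. The next lemma is where AT-freeness limits the information in the offsets.

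\begin{lemma}\label{lem:triple}
If the classes $X,Y,Z$ are pairwise good, then $w(X,Y)+w(Y,Z)+w(X,Z)\le2$.
\end{lemma}

\begin{proof}
Suppose the sum is at least $3$. We first show that for all $x\in X$, $y\in Y$ and $z\in Z$,
\begin{equation}\label{eq:slack}
\begin{gathered}
c(x,y)=\hi(X,Y),\quad c(y,z)=\hi(Y,Z),\quad c(x,z)=\lo(X,Z)\\
\Longrightarrow\quad d(x,y)+d(y,z)-d(x,z)\ge3.
\end{gathered}
\end{equation}
Put $\Delta=|\varphi(x)-\varphi(y)|+|\varphi(y)-\varphi(z)|-|\varphi(x)-\varphi(z)|$. This is twice the distance from $\varphi(y)$ to the interval with endpoints $\varphi(x)$ and $\varphi(z)$. By $(*)$, the three levels are in the same weak order throughout $X\times Y\times Z$, and $\Delta$ is either constant there or always at least $10$.

If $\Delta\ge10$, the expression in~\eqref{eq:slack} is at least $10-6=4$. If $\Delta$ is constant, Lemma~\ref{lem:regular} gives a triple with offsets $\lo(X,Y)$, $\lo(Y,Z)$ and $\hi(X,Z)$. The triangle inequality for that triple reads
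\[
\Delta+\lo(X,Y)+\lo(Y,Z)-\hi(X,Z)\ge0 .
\]
Adding the three widths gives~\eqref{eq:slack}.

If a shortest path from $x$ to $z$ meets $N[y]$, then $d(x,y)+d(y,z)\le d(x,z)+2$. So under the hypothesis of~\eqref{eq:slack}, every shortest path from $x$ to $z$ avoids $N[y]$. The same holds with the roles of the classes permuted.

Now use Lemma~\ref{lem:regular} to choose nine vertices. Three of them are $x\in X$, $y\in Y$ and $z\in Z$, with the high offset on all three pairs. For the pair $x,z$ we add $x'\in X$ and $z'\in Z$ such that
\begin{itemize}
\item the pairs $xz'$, $z'x'$ and $x'z$ have the low offset, and
\item the pairs $x'y$ and $z'y$ have the high offset.
\end{itemize}
We add two new vertices in the same way for each of the other two pairs. Shortest paths from $x$ to $z'$, from $z'$ to $x'$, and from $x'$ to $z$ all avoid $N[y]$. So $x$ and $z$ are connected in $G-N[y]$, and likewise for the other two pairs. Thus $x,y,z$ is an asteroidal triple, a contradiction.
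\end{proof}

\subsection{Labels and Queries}

Call a pair of vertices {\it exceptional} if their classes do not form a good pair, or if its offset is not typical for that pair. There are at most $3\eps n^2$ ordered exceptional pairs. A vertex is {\it bad} if it has more than $\sqrt\eps\,n$ exceptional partners, so there are $O(\sqrt\eps\,n)$ bad vertices. Each vertex lists its offsets to all bad vertices. If it is not bad, it also lists its offsets to its exceptional partners. By Lemma~\ref{lem:list}, a list takes $O(\sqrt\eps\log(1/\eps)\,n)+o(n)$ bits.

A class is {\it live} if it contains a vertex that is not bad. In that case all but $\sqrt\eps\,n$ vertices lie in classes that form a good pair with it. For each good pair of live classes $X,Z$ we store the table of values $c(x,z)-\lo(X,Z)$, with arbitrary entries at exceptional pairs. Since $w+1\le2^w$, an entry fits in $w(X,Z)$ bits.

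For a live class $X$, let $D_X=\sum_Yw(X,Y)|Y|$, summed over the live classes $Y$ that form a good pair with $X$. Consider a table with $w(X,Z)\ge1$. By Lemma~\ref{lem:triple}, every class $Y$ that is good with both $X$ and $Z$ has $w(X,Y)+w(Y,Z)\le1$. The other classes contain at most $2\sqrt\eps\,n$ vertices, each of which contributes at most $4$ to $D_X+D_Z$. Hence
\[
D_X+D_Z\le n^*,\qquad\text{where } n^*=(1+8\sqrt\eps)n .
\]
Split this table by Lemma~\ref{lem:share}, giving $X$ the fraction $D_Z/(D_X+D_Z)\le1-D_X/n^*$. Over all its tables, a vertex of $X$ then holds at most
\[
D_X\Bigl(1-\frac{D_X}{n^*}\Bigr)+o(n)\le\frac{n^*}4+o(n)
\]
bits. It also stores its name, level and class, and a directory with the low offset, width and address of each of its tables. The number of classes is bounded for fixed $\eps$, so this adds $o(n)$ bits.

\medskip\noindent
{\bf $\dist(x,y)$ query.} Return $0$ if $x=y$. Otherwise look for each vertex in the list of the other. If both lookups fail, then neither vertex is bad and the pair is not exceptional, so the table of their two classes gives $c(x,y)$. Return $|\varphi(x)-\varphi(y)|+c(x,y)$.

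\medskip
The query time is an absolute constant. Letting $\eps$ tend to zero slowly enough with $n$ gives our second main result.

\begin{theorem}\label{thm:at}
AT-free graphs with $n$ vertices have distance labels of $n/4+o(n)$ bits that can be decoded in $O(1)$ time. The constant $1/4$ is optimal, even for cocomparability graphs.
\end{theorem}

The labels also support the queries considered in~\cite{ACJS}.

\begin{corollary}\label{cor:at}
Let $g(n)\to\infty$. Every AT-free graph with $n$ vertices has a representation of $n^2/4+o(n^2)$ bits that answers $\degree$, $\adjacent$ and $\dist$ queries in $O(1)$ time, $\neighbor$ queries in $O(g(n))$ time per neighbor, and $\spath$ queries in $O(n)$ time. The space is optimal up to the lower-order term.
\end{corollary}

\begin{proof}
Store the labels, padded to equal length, and the degrees. Adjacency means distance one. Each vertex of degree at most $n/g(n)$ also stores its neighbors by Lemma~\ref{lem:list}, in $o(n)$ bits. For any other vertex we find the neighbors by testing all $n$ vertices.

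For $\spath(x,y)$, group all vertices by their distance from $x$. Then walk from $y$ to $x$, at each step scanning the next group for a neighbor of the current vertex. Each group is scanned at most once.
\end{proof}

\section{Graphs of bounded asteroidal number}\label{sec:related}

The argument of Lemma~\ref{lem:triple} extends to larger asteroidal sets. We no longer have levels, so we treat long distances separately and make no claim of constant decoding time.

\begin{theorem}\label{thm:asteroidal}
For every fixed $a\ge2$, the optimal length of distance labels for $n$-vertex graphs of asteroidal number at most $a$ is $(1-1/a)n/2+o(n)$.
\end{theorem}

\begin{proof}
The lower bound is in Theorem~\ref{thm:lower}. For the upper bound, fix $\eps>0$ and put $D=\lceil1/\eps\rceil$. By Lemma~\ref{lem:known}(3), it suffices to encode $\min\{d(x,y),D\}$. Apply Lemma~\ref{lem:regular} to this coloring, with the trivial initial partition and $h=(a+1)^3$. In a regular pair of positive width the low color is less than $D$, so it is an exact distance. The high color is a lower bound on the distance.

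\smallskip\noindent{\it Every regular pair has width at most one.}
Suppose $w(X,Z)\ge2$. Choose $x_0,\dots,x_a\in X$ and $z_0,\dots,z_a\in Z$ such that $x_iz_i$ has the high color and $x_iz_j$ has the low color for $j\ne i$. The shortest paths from $x_i$ to the vertices $z_j$ with $j\ne i$ stay within distance $\lo(X,Z)$ of $x_i$, so they avoid $N[z_i]$. Thus $z_0,\dots,z_a$ is an asteroidal set of size $a+1$, a contradiction.

\smallskip\noindent{\it No $a+1$ classes are pairwise regular with width one.}
Suppose $X_0,\dots,X_a$ are such classes. For any three of them, a triple with colors low, low and high shows that $\lo(X,Y)+\lo(Y,Z)\ge\hi(X,Z)$. So~\eqref{eq:slack} holds with the present colors in place of the offsets. Choose $z_i\in X_i$ with the high color on every pair. For each $i$ and each pair $j,l\ne i$, add two vertices as in Lemma~\ref{lem:triple}, so that $z_j$ and $z_l$ are connected in $G-N[z_i]$. Again $z_0,\dots,z_a$ is an asteroidal set.

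\smallskip
Handle exceptional pairs and bad vertices by lists, as in Section~\ref{sec:at}. What remains is one bit for each pair of vertices in a regular pair of width one. These pairs form a graph with no $K_{a+1}$. By Tur\'an's theorem, any $s$ vertices span at most $(1-1/a)s^2/2\le(1-1/a)sn/2$ of them. So Lemma~\ref{lem:balance} applies with all $b_X=0$, $\lambda=\lceil(1-1/a)n/2\rceil$ and $\Phi\le0$. Lemma~\ref{lem:share} then gives labels of
\[
(1-1/a)n/2+O\bigl(\sqrt\eps\log(1/\eps)\,n\bigr)+o(n)
\]
bits. Finally let $\eps$ tend to zero slowly.
\end{proof}

\section{Conclusion and Final Remarks}\label{sec:conclusion}

We have found the leading term of the optimal distance label length for both classes whose intersection is the interval graphs. In each case it is $n/4$, the same as for adjacency, and for AT-free graphs it comes with constant query time.

Our chordal decoder takes linear time, whereas the labels of~\cite{HW}, which are twice as long, are decoded in constant time. A constant-time decoder at length $n/4+o(n)$ would store the pairwise intersection table of $(1-o(1))n$ sets, over a universe of size $o(n)$, in about half a bit per pair with constant-time access. We do not know whether that is possible. For AT-free graphs, it is open whether succinct space allows a shortest path to be reported in time proportional to its length. Finally, Theorem~\ref{thm:lower}(3) raises the problem of characterizing the hereditary classes in which distances cost no more than adjacency.

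\end{document}
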